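\documentclass[11pt, leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\M}{\mathcal M}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\range}{range}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Selection of minimizers by singular Abreu equations]{Non-convergence and selection of minimizers in the approximation of the convexity constraint by singular Abreu equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Solutions of singular Abreu equations are known to converge, along subsequences, to minimizers of convex functionals with a convexity constraint. Le asked whether this approximation singles out one minimizer when there are several. We show that it does not. In every dimension $n\geq2$ and for every admissible exponent, there is a smooth Lagrangian for which the solutions have no limit. In the plane, it is the Lagrangian of a floating elastic shell. We also determine what is selected when the boundary data exert no force, or when the penalty in the scheme is made stiffer. For positive exponents, the cluster points maximize a generalized affine area among all minimizers. For Abreu's equation itself, their Hessians have maximal rank and, under strict complementarity, agree almost everywhere. For the Rochet--Chon\'e Lagrangian with a density that is positive on a connected set and zero elsewhere, the stiffened scheme with positive exponent converges.
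\end{abstract}
\maketitle

\section{Introduction}

This note concerns the singular limit in the approximation of variational problems with a convexity constraint by fourth order equations of Abreu type. When the limit problem has several minimizers, the available convergence theorems involve the extraction of a subsequence. We prove that this cannot be avoided, and we describe what the different subsequential limits have in common.

\subsection{The approximating scheme and the selection problem}
Let $\Omega_0\subset\subset\Omega$ be bounded, smooth, convex domains in $\R^n$, $n\geq 2$, with $\Omega$ uniformly convex. Let $\varphi,\psi\in C^\infty(\ov\Omega)$, where $\varphi$ is convex and $\psi>0$ on $\p\Omega$. We consider smooth Lagrangians $F(x,z,p)=F^0(x,z)+F^1(x,p)$ such that, for $x\in\Omega_0$,
\begin{equation}\label{F}
F^0_{zz}\geq 0,\quad |F^0_z|\leq\omega(|z|),\quad 0\leq (F^1_{p_ip_j})\leq C_\ast I_n,\quad |F^1_{p_ix_i}|\leq C_\ast(1+|p|)\ \text{ for each } i,
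\end{equation}
with $\omega$ continuous and increasing. Let $\bar S$ be the set of convex functions on $\ov\Omega$ that equal $\varphi$ outside $\Omega_0$. The problem is
\begin{equation}\label{P}
m:=\min_{v\in\bar S}J(v),\qquad J(v)=\int_{\Omega_0}F(x,v,Dv)\,dx.
\end{equation}
Its minimizers form a nonempty convex set $\M$.

Fix $0\leq\theta<1/n$ and a uniformly convex defining function $\rho$ of $\Omega$. Put $\varphi_\e=\varphi$ if $\varphi$ is uniformly convex, and $\varphi_\e=\varphi+\e^{1/(3n^2)}(e^\rho-1)$ otherwise. For $\e>0$ and $0<\lambda\leq1$, consider
\begin{equation}\label{S}
\left\{
\begin{alignedat}{2}
\e\, U_\e^{ij}(w_\e)_{ij}&=\lambda\big[F_z(x,u_\e,Du_\e)-\dv\big(F_p(x,u_\e,Du_\e)\big)\big]\quad&&\text{in }\Omega_0,\\
\e\, U_\e^{ij}(w_\e)_{ij}&=\e^{-1}(u_\e-\varphi_\e)&&\text{in }\Omega\setminus\Omega_0,\\
w_\e&=(\det D^2u_\e)^{\theta-1}&&\text{in }\Omega,\\
u_\e=\varphi,\quad w_\e&=\psi&&\text{on }\p\Omega,
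\end{alignedat}\right.
\end{equation}
where $(U_\e^{ij})$ is the cofactor matrix of $D^2u_\e$ and repeated indices are summed. A \emph{solution} is always a uniformly convex function in $W^{4,n+1}(\Omega)$. A \emph{cluster point} is a locally uniform limit of solutions along a sequence $\e\to0$.

For $\lambda=1$, this is the scheme of Le \cite{Le21}. If moreover $\varphi$ is uniformly convex, it is the earlier scheme of Carlier--Radice \cite{CR} and Le \cite{Le20}. A general $\lambda$ amounts to applying the same scheme to the Lagrangian $\lambda F$. We will use the following result.

\begin{thm}[{\cite[Theorem 1.4 and Step 1 of its proof]{Le21}}]\label{Lethm}
There are $\e_0, C>0$, which depend on the Lagrangian only through $\omega$ and $C_\ast$, and hence not on $\lambda$, such that the following holds for $0<\e<\e_0$. Every solution of \eqref{S} satisfies
\begin{equation}\label{apriori}
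\|u_\e\|_{L^\infty(\Omega)}\leq C,\qquad \int_{\Omega\setminus\Omega_0}(u_\e-\varphi_\e)^2dx\leq C\e .
\end{equation}
If $n=2$ or $F^1\equiv0$, then a solution exists and, for $\lambda=1$, every cluster point belongs to $\M$.
\end{thm}

Modified schemes have since been used to treat power costs in the plane \cite{LZ}, Lagrangians of quadratic growth in all dimensions \cite{Le23}, and general convex Lagrangians \cite{Kim}. To our knowledge, these works leave open the following question, raised in \cite[Remark 1.5]{Le21}.
\begin{center}\it
({\bf Q}) When \eqref{P} has several minimizers, does the scheme select a distinguished one?
\end{center}

\subsection{Examples with several minimizers}
Both applications that motivated \cite{Le21} allow non-uniqueness.

\noindent{\it The Rochet--Chon\'e model} \cite{RC}. Here
\begin{equation}\label{RC}
F(x,z,p)=\gamma(x)\big(\tfrac12|p|^2-x\cdot p+z\big),
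\end{equation}
with a density $\gamma\geq0$, which we take smooth. The functional does not see the region where $\gamma=0$.

\noindent{\it Thin elastic shells} \cite{T}. For a smooth function $q$, let $S_2(D^2q)=\frac12[(\Delta q)^2-|D^2q|^2]$ and
\begin{equation}\label{Fq}
F_q(x,z)=\big(\tfrac12|x|^2-z\big)S_2(D^2q(x)).
\end{equation}
For $n=2$ we have $S_2(D^2q)=\det D^2q$, and \eqref{P} with $\varphi=|x|^2/2$ is the problem for the optimal Airy potential of a shell with profile $q$. Set $\sigma_q=\frac12(|Dq|^2I_n-Dq\otimes Dq)\geq0$. A direct computation gives $\p_{ij}\sigma_q^{ij}=-S_2(D^2q)$. Hence, if $q\in C_c^\infty(\Omega_0)$, then for every convex $v$
\begin{equation}\label{Iq}
J(v)=\text{const}+I_q(v),\qquad I_q(v):=\int\sigma_q:D^2v\geq0 .
\end{equation}
Here and below, $D^2v$ is the distributional Hessian, a matrix-valued measure. We write $A_v$ for the density of its absolutely continuous part, that is, the Alexandrov Hessian of $v$.

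\subsection{The main results}
Our first theorem answers {\bf Q} in the negative.

\begin{thm}\label{nonconv}
Let $n\geq2$, $0\leq\theta<1/n$ and $\Omega_0,\Omega,\psi$ be as above. Let $\varphi$ be uniformly convex, let $\lambda=1$, and let $\e_j\to0$ be any sequence of positive numbers. Then there is $q\in C_c^\infty(\Omega_0)$ such that, for $F=F_q$, no sequence of solutions $u_{\e_j}$ of \eqref{S} converges pointwise in $\Omega_0$. The same statement holds with $\lambda$ chosen as in {\rm(II)} below.
\end{thm}

Nevertheless, a large part of the limit is determined. We prove this in two regimes, and attach to each a class $\mathcal K$ of competitors.
\begin{itemize}
\item[(I)] $\lambda=1$, $\varphi$ is uniformly convex, $F^1\equiv0$, and $J\geq m$ on the class $\mathcal K$ of all convex functions on $\Omega$.
\item[(II)] $\lambda=\e^{1-\beta}$ with a fixed $0<\beta<1/(24n^2)$. Here $\mathcal K=\bar S$.
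\end{itemize}
Regime (I) is the original scheme when the boundary data exert no force. By \eqref{Iq}, it covers every shell $q\in C_c^\infty(\Omega_0)$ over a disc $\Omega_0$, since $\bar S$ then contains a function that is affine in $\Omega_0$. Regime (II) puts no further condition on $F$ or $\varphi$. After division by $\lambda$, it is the original scheme with small parameter $\e^\beta$ and a stiffer penalty outside $\Omega_0$.

For symmetric matrices $X,Y\geq0$, let $\tr(X^{-1}Y):=\lim_{t\downarrow0}\tr((X+tI_n)^{-1}Y)$. This is finite exactly when $\range Y\subset\range X$, and $\tr(X^{-1}X)=\rank X$. In the spirit of Lions \cite{Lions}, we call a measurable field $\sigma\geq0$ of symmetric matrices on $\Omega_0$ a \emph{multiplier} if
\begin{equation}\label{mult}
\int_K\sigma:D^2v\,dx\leq J(v)-m
\end{equation}
whenever $K\subset\Omega_0$ is compact and $v\in\mathcal K$ is $C^2$ near $K$. We say that \emph{strict complementarity} holds if there are a multiplier $\sigma_0$ and $v_0\in\M$ with $\rank\sigma_0+\rank A_{v_0}=n$ a.e.\ in $\Omega_0$.

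\begin{thm}\label{select}
Assume {\rm(I)} or {\rm(II)}, and let $\bar u$ be a cluster point of \eqref{S}. Then $\bar u\in\M$, and the following hold.
\begin{itemize}
\item[(i)] If $\theta>0$, then $\bar u$ maximizes $\mathcal A(v)=\int_{\Omega_0}(\det A_v)^\theta dx$ over $\M$. Any two cluster points have the same Hessian determinant a.e., and the same Alexandrov Hessian a.e.\ on the set where this determinant is positive.
\item[(ii)] If $\theta=0$, then $\range A_v\subset\range A_{\bar u}$ a.e., for every $v\in\M$.
\item[(iii)] If $\theta=0$, $\varphi$ is uniformly convex and strict complementarity holds, then
\begin{equation}\label{center}
\int_{\Omega_0}\tr(A_{\bar u}^{-1}A_v)\,dx\leq\int_{\Omega_0}\rank A_{\bar u}\,dx\qquad\text{for all }v\in\M,
\end{equation}
and all cluster points have the same Alexandrov Hessian a.e.
\end{itemize}
\end{thm}

\begin{cor}\label{conv}
In the setting of Theorem \ref{select} (i) or (iii), suppose that there is an open set $V\subset\Omega_0$ such that $F(x,\cdot,\cdot)\equiv0$ for $x\in V$ and all minimizers coincide outside $V$. Then there is only one cluster point, so the whole family $u_\e$ converges locally uniformly in $\Omega$. In particular, this holds in regime {\rm(II)} with $\theta>0$ for the Lagrangian \eqref{RC} and any convex $\varphi$, provided that $\{\gamma>0\}\cap\Omega_0$ is connected.
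\end{cor}

\begin{rem}
Inequality \eqref{center} says that $\bar u$ is an analytic center of $\M$. It makes sense even if $\int\log\det A_v\,dx=-\infty$ for all $v\in\M$. In (iii), two cluster points can differ only through the singular parts of their Hessians. This does happen: the Lagrangian in Theorem \ref{nonconv} satisfies (I) and strict complementarity, and what oscillates is the jump of the gradient across a crease.
\end{rem}

\begin{rem}
We do not know whether Theorem \ref{select} holds for $\lambda=1$ outside regime (I), or whether convergence can fail for real-analytic data. If $n\geq3$ and $F^1\not\equiv0$, then Theorem \ref{select} and Corollary \ref{conv} apply to any solutions of \eqref{S}, but we do not address their existence.
\end{rem}

\begin{rem}
Part (i) of Theorem \ref{select} follows the pattern of viscosity selection \cite{At}. The primal-dual argument for (ii) and (iii) is modeled on the one for the central path of a semidefinite program \cite{LSZ, HKR}. That path always converges \cite{HKR}, and Theorem \ref{nonconv} shows that the analogous statement for linear functionals of convex functions is false. Non-convergent central paths for other finite-dimensional convex programs appear in \cite{GGK,BP}. For $F\equiv0$, the selected function solves the weak first boundary value problem of Trudinger--Wang \cite{TW} and Zhou \cite{Z}. The proof of Corollary \ref{conv} adapts the uniqueness argument of \cite{TW}.
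\end{rem}

The proof of Theorem \ref{nonconv} rests on Theorem \ref{select}. We design shells whose minimizers are exactly the functions in $\bar S$ that are affine on the cells of a polyhedral pattern. The pattern has one mode that cannot be detected from the Alexandrov Hessian. An arbitrarily small hole at one vertex drives this mode to an extreme position, while an arbitrarily small hole at another vertex keeps it a fixed distance away. We then alternate between the two holes. Such an alternation is a known way to produce Gibbs measures with no zero temperature limit; see \cite{ER,CRL}.

Section \ref{lem_sec} contains three lemmas on convex functions. We prove Theorem \ref{select} and Corollary \ref{conv} in Section \ref{sel_sec}, and Theorem \ref{nonconv} in Section \ref{non_sec}.

\section{Three convexity lemmas}\label{lem_sec}

Fix a convex domain $\Omega_1$ with $\Omega_0\subset\subset\Omega_1\subset\subset\Omega$. The first lemma turns a function that almost satisfies the boundary condition into an admissible one.

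\begin{lem}\label{repair}
Let $u$ be convex in $\Omega_1$, with $|Du|\leq L$ and with $|u-\varphi|\leq\delta$ in $\Omega_1\setminus\Omega_0$. If $\delta$ is small, then there is $\tilde u\in\bar S$ with $|J(\tilde u)-J(u)|\leq C\delta^{1/8}$, where $C$ depends only on $L$ and the data. If $\varphi$ is uniformly convex, $K\subset\Omega_0$ is compact and $\delta$ is small depending also on $K$, then
$$\tilde u=(1-t)u+t\varphi-\delta\quad\text{near }K,\qquad\text{where } t=\delta^{1/4}.$$
\end{lem}

\begin{proof}
Let $\underline\varphi$ be the supremum of the tangent planes of $\varphi$ at points $y\in\ov\Omega\setminus\Omega_0$. Then $\underline\varphi\in\bar S$. For $x\in\Omega_0$, convexity along the segment $[x,y]$ shows that it suffices to take $y\in\p\Omega_0$. For such $x$ and $y$, the point $y'=y+\sqrt\delta\,(y-x)$ lies in $\Omega_1\setminus\Omega_0$, so
$$u(x)\geq u(y)-\frac{u(y')-u(y)}{\sqrt\delta}\geq\varphi(y)+D\varphi(y)\cdot(x-y)-C\sqrt\delta.$$
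Thus $u\geq\underline\varphi-C\sqrt\delta$ in $\Omega_1$. The convex function $\tilde u=\max\{(1-t)u+t\varphi-\delta,\underline\varphi\}$ equals $\varphi$ in $\Omega_1\setminus\Omega_0$, and so extends to an element of $\bar S$. The difference $\zeta=\tilde u-u$ satisfies $|\zeta|\leq Ct$. Its gradient and the local mass of the measure $\Delta\zeta$ are bounded. If $\chi\in C_c^\infty(\Omega_1)$ is nonnegative and equals $1$ on $\Omega_0$, then
$$\int\chi|D\zeta|^2dx=-\int\chi\zeta\,\Delta\zeta-\int\zeta\, D\chi\cdot D\zeta\,dx\leq Ct.$$
Hence $|J(\tilde u)-J(u)|\leq C\sqrt t$. If $\varphi$ is uniformly convex, then $\varphi-\underline\varphi\geq c_K>0$ near $K$. There the first entry of the maximum exceeds the second by at least $c_Kt-C\sqrt\delta>0$.
\end{proof}

The second lemma is a semicontinuity statement in which the field $Y$ need only be measurable.

\begin{lem}\label{lsc}
Let $X_k>0$ be continuous fields of symmetric matrices on a bounded open set $G$. Suppose that $X_k\,dx$ converges weakly-$*$ in $G$ to a Radon measure $\mu$ whose absolutely continuous part is $X\,dx$. Then, for every measurable field $Y\geq0$,
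$$\int_G\tr(X^{-1}Y)\,dx\leq\liminf_{k\to\infty}\int_G\tr(X_k^{-1}Y)\,dx.$$
\end{lem}

\begin{proof}
By monotone convergence, we may assume that $Y$ is bounded. For any matrix $Z$ we have $\tr(X_k^{-1}Y)\geq2Z:Y^{1/2}-X_k:ZZ^T$. Hence, if $Z$ is continuous with compact support, the lower limit is at least
$$\int_G2Z:Y^{1/2}dx-\int_GZZ^T:d\mu.$$
By density in $L^2(dx+\tr\mu)$, the same is true for bounded Borel $Z$ with compact support. Take $Z=1_K(X+tI_n)^{-1}Y^{1/2}$, where $t>0$ and $K\subset G$ is compact and carries none of the singular part of $\mu$. The displayed quantity is then at least $\int_K\tr((X+tI_n)^{-1}Y)\,dx$. Now let $t\downarrow0$ and let $K$ increase to a set of full measure.
\end{proof}

The third lemma says that one closed ridge in a shell controls the full Hessian in the region it surrounds, although $\sigma_q$ is everywhere degenerate.

\begin{lem}\label{ridge}
Let $P\subset\R^n$ be a bounded open convex set and let $K\subset P$ be compact. There are $q\in C_c^\infty(P\setminus K)$ and $c>0$ such that $I_q(v)\geq c\int_K\Delta v$ for all convex $v$ on $P$.
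\end{lem}

\begin{proof}
Choose a smooth uniformly convex body $B\subset P$ with $K$ in its interior, and let $5d=\dist(B,\p P)$. Put $q(x)=\chi(\dist(x,B))$, where $\chi\in C_c^\infty((0,4d))$ and $\chi'=1$ on $[d,3d]$. Let $x_0(\nu)$ be the point of $\p B$ with outer normal $\nu\in\mathbb S^{n-1}$. Outside $B$ we use the coordinates $x_t(\nu)=x_0(\nu)+t\nu$. Their Jacobian lies between two positive constants for $0\leq t\leq4d$, and $\sigma_q=\frac12\chi'(t)^2(I_n-\nu\otimes\nu)$.

By mollification, it suffices to prove $\int_B\Delta v\leq CI_q(v)$ for smooth convex $v$. Let $M(t)=\int_{\mathbb S^{n-1}}v(x_t(\nu))\,d\nu$. The divergence theorem on the sphere gives
$$M'(t)=\int\nu\cdot Dv(x_t)\,d\nu=\frac1{n-1}\int D^2v(x_t):R_t\,d\nu,\qquad M''(t)=\int v_{\nu\nu}(x_t)\,d\nu,$$
where $R_t=dx_t$ is a positive definite symmetric map of $\nu^\perp$. So $M'$ is nonnegative, nondecreasing, and comparable to $\int(\Delta v-v_{\nu\nu})(x_t)\,d\nu$. On $G=\{d<\dist(\cdot,B)<2d\}$ we obtain
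$$\int_G\Delta v\,dx\leq C\int_d^{2d}(M'+M'')\,dt\leq CM'(2d)\leq C\int_{2d}^{3d}M'\,dt\leq CI_q(v).$$
Since $n\geq2$, $G$ is connected. Let $\bar p$ be the mean of $Dv$ over $G$. Let $\zeta\geq0$ be a cutoff that equals $1$ on $B$ and whose gradient is supported in $G$. By the Poincar\'e inequality and $|D^2v|\leq\Delta v$,
\[\int_B\Delta v\,dx\leq-\int_G D\zeta\cdot(Dv-\bar p)\,dx\leq C\int_G\Delta v\,dx\leq CI_q(v).\qedhere\]
\end{proof}

\section{Proof of the selection results}\label{sel_sec}

For use in Section \ref{non_sec}, we prove Theorem \ref{select} in a slightly more general form. We allow $F_z$ in the first line of \eqref{S} to be replaced by
\begin{equation}\label{pert}
F_z+r_\e(x),\qquad\text{where } r_\e \text{ is smooth and } |r_\e|\leq\e^2 .
\end{equation}
The estimates \eqref{apriori} still hold, since \eqref{F} holds with $\omega+1$ in place of $\omega$. The symbols $J$, $m$ and $\M$ refer to the unperturbed problem.

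\begin{proof}[Proof of Theorem \ref{select}]
We work along a sequence $\e\to0$ with $u_\e\to\bar u$, and pass to subsequences freely. Write
$$\tau=\frac\e\lambda,\qquad A_\e=D^2u_\e,\qquad T_\e=w_\e U_\e=(\det A_\e)^\theta A_\e^{-1},\qquad g_\e=\frac{J(u_\e)-m}{\tau}.$$
Thus $\tau=\e$ in regime (I) and $\tau=\e^\beta$ in regime (II).

\smallskip\noindent{\it Step 1: A lower bound for $g_\e$.}
By \eqref{apriori}, the $u_\e$ are uniformly Lipschitz on compact subsets of $\Omega$, and $\bar u\in\bar S$. Interpolating between the Lipschitz bound and the $L^2$ bound gives $|u_\e-\varphi_\e|\leq C\e^{1/(n+2)}$ in $\Omega_1\setminus\Omega_0$. Hence
\begin{equation}\label{delta}
|u_\e-\varphi|\leq\delta:=C\e^{1/(3n^2)}\quad\text{in }\Omega_1\setminus\Omega_0.
\end{equation}
In regime (II) we have $\delta^{1/8}=o(\tau)$, so Lemma \ref{repair} gives $g_\e\geq-o(1)$. In regime (I), $g_\e\geq0$ by assumption.

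\smallskip\noindent{\it Step 2: The basic inequality.}
Let $\zeta$ be a Lipschitz function whose Hessian is a measure, which is $C^2$ near $\p\Omega$ and vanishes on $\p\Omega$. We have $T_\e\in W^{2,n+1}(\Omega)$, and $\p_{ij}T_\e^{ij}=U_\e^{ij}(w_\e)_{ij}$ because $U_\e$ is divergence free. Let $\nu$ and $\nu_0$ be the outer normals of $\Omega$ and $\Omega_0$. Integrating by parts and using \eqref{S}, we get
\begin{multline}\label{weak}
\int_\Omega T_\e:D^2\zeta=\frac1\tau\int_{\Omega_0}\big[(F_z+r_\e)\zeta+F_p\cdot D\zeta\big]dx-\frac1\tau\int_{\p\Omega_0}\zeta\,F_p\cdot\nu_0\,dS\\
+\frac1{\e^2}\int_{\Omega\setminus\Omega_0}(u_\e-\varphi_\e)\zeta\,dx+\int_{\p\Omega}\psi\,U_\e^{\nu\nu}\zeta_\nu\,dS.
\end{multline}
Given $v\in\bar S$, put $v_\e=v+\varphi_\e-\varphi$ and $\zeta=v_\e-u_\e$. Note that $D^2v_\e\geq D^2v$. By the convexity of $F$, the first two terms on the right of \eqref{weak} add up to at most
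$$\tau^{-1}\big(J(v)-J(u_\e)\big)+o(1).$$
Indeed, the contribution of $r_\e$ is $O(\e)$. The difference $J(v_\e)-J(v)$ and the integral over $\p\Omega_0$ vanish in regime (I), and are $O(\delta)=o(\tau)$ in regime (II).

For the last term, let $\xi=(u_\e-\varphi_\e)_\nu=-\zeta_\nu$ on $\p\Omega$. The tangential part of $D^2u_\e$ equals that of $D^2\varphi_\e$ plus $\xi$ times the second fundamental form of $\p\Omega$, and its determinant is $U_\e^{\nu\nu}$. So $U_\e^{\nu\nu}\geq c\,\xi^{n-1}$ where $\xi\geq0$, and $0\leq U_\e^{\nu\nu}\leq C$ where $\xi\leq0$. For fixed small $h>0$, convexity gives
$$(u_\e)_\nu(x)\geq\frac{\varphi(x)-u_\e(x-h\nu)}h\geq\varphi_\nu(x)-Ch-o(1)\quad\text{uniformly on }\p\Omega .$$
Thus $\xi\geq-o(1)$, and the last term of \eqref{weak} is at most $o(1)-c\int_{\p\Omega}\xi_+^n\,dS$. Altogether, for every $v\in\bar S$,
\begin{multline}\label{key}
\int_\Omega T_\e:D^2v+\frac1{\e^2}\int_{\Omega\setminus\Omega_0}(u_\e-\varphi_\e)^2dx+c\int_{\p\Omega}\xi_+^n\,dS+g_\e\\
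\leq n\int_\Omega(\det A_\e)^\theta dx+\frac{J(v)-m}\tau+o(1).
\end{multline}
Take $v\in\M$. We have $n(\det A_\e)^\theta\leq n+\Delta u_\e$ and $\int_\Omega\Delta u_\e\,dx\leq C+\int_{\p\Omega}\xi_+\,dS$. Since $n\geq2$ and $g_\e\geq-o(1)$, every term of \eqref{key} is bounded, and
\begin{equation}\label{lap}
\int_\Omega\Delta u_\e\,dx\leq C.
\end{equation}
We may assume that $g_\e\to g\in[0,\infty)$. As $\tau\to0$, we get $J(\bar u)=\lim J(u_\e)=m$, so $\bar u\in\M$.

\smallskip\noindent{\it Step 3: Proof of (i).}
The function $X\mapsto(\det X)^\theta$ is concave on $\{X\geq0\}$, and its gradient at $A_\e$ is $\theta T_\e$. Hence, for $v\in\M$, \eqref{key} gives
$$\int_\Omega\big[(\det A_v)^\theta-(\det A_\e)^\theta\big]dx\leq\theta\int_\Omega T_\e:(A_v-A_\e)\,dx\leq o(1).$$
Since $n\theta<1$, for each $t>0$ there is $C_t$ such that the convex function $C_t+t\tr X-(\det X)^\theta$ is nonnegative. The lower semicontinuity of convex functionals of measures \cite[Theorem 2.34]{AFP} and \eqref{lap} give
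$$\limsup_{\e\to0}\int_\Omega(\det A_\e)^\theta dx\leq\int_\Omega(\det A_{\bar u})^\theta dx+Ct.$$
Letting $t\to0$ and using $v=\bar u$ outside $\Omega_0$, we obtain $\mathcal A(v)\leq\mathcal A(\bar u)$.

If $\bar u'$ is another cluster point, then $(\bar u+\bar u')/2\in\M$, so the concavity inequality between $A_{\bar u}$ and $A_{\bar u'}$ is an equality a.e. The strict concavity of $t\mapsto t^{n\theta}$ forces $\det A_{\bar u}=\det A_{\bar u'}$. Where this number is positive, the equality case of Minkowski's determinant inequality gives $A_{\bar u}=A_{\bar u'}$.

\smallskip\noindent{\it Step 4: Proof of (ii).}
Now $T_\e=A_\e^{-1}$. By \eqref{key} and Lemma \ref{lsc},
$$\int_\Omega\tr(A_{\bar u}^{-1}A_v)\,dx\leq n|\Omega|-g\qquad\text{for all }v\in\M.$$
The integrand is therefore finite a.e., which is (ii). If $\varphi$ is uniformly convex, the integrand equals $n$ outside $\Omega_0$, and so
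\begin{equation}\label{primal}
\int_{\Omega_0}\tr(A_{\bar u}^{-1}A_v)\,dx\leq n|\Omega_0|-g\qquad\text{for all }v\in\M.
\end{equation}

\smallskip\noindent{\it Step 5: A limit multiplier.}
From now on, $\theta=0$ and $\varphi$ is uniformly convex. Let $\sigma_\e=\tau A_\e^{-1}$. By \eqref{key} with $v=\varphi$, $\sigma_\e$ is bounded in $L^1(\Omega)$. We may assume that $\sigma_\e\,dx$ converges weakly-$*$ in $\Omega_0$ to a measure with absolutely continuous part $\bar\sigma\,dx$. We claim that $\bar\sigma$ is a multiplier. It suffices to prove
\begin{equation}\label{dual}
\limsup_{\e\to0}\int_{\Omega_0}\sigma_\e:D^2v\leq J(v)-m\qquad\text{for all }v\in\mathcal K .
\end{equation}
Indeed, \eqref{mult} then follows by inserting a cutoff that equals $1$ on $K$ and is supported where $v$ is $C^2$.

In regime (II), \eqref{dual} is \eqref{key} multiplied by $\tau$. In regime (I), the boundedness of the terms of \eqref{key} for a minimizer shows that
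$$\int_{\Omega\setminus\Omega_0}\tr\sigma_\e\,dx\leq C\e\qquad\text{and}\qquad \|f_\e\|_{L^2(\Omega\setminus\Omega_0)}\leq C,\quad\text{where } f_\e=\frac{u_\e-\varphi}\e.$$
Since $f_\e=\p_{ij}\sigma_\e^{ij}$ in $\Omega\setminus\ov{\Omega_0}$, it follows that $f_\e\to0$ weakly in $L^2(\Omega\setminus\Omega_0)$. Now multiply \eqref{weak} by $\e$ and take $\zeta=\chi(v-u_\e)$, where $\chi\in C_c^\infty(\Omega)$ is nonnegative and equals $1$ near $\ov{\Omega_0}$. The terms that contain derivatives of $\chi$ are $O(\e)$, and so is $\int\chi\,\sigma_\e:A_\e\,dx$. The integral of $f_\e\zeta$ tends to $0$ because $\zeta$ converges uniformly. What remains is $\int\chi\,\sigma_\e:D^2v\leq J(v)-J(u_\e)+o(1)$, which gives \eqref{dual}.

\smallskip\noindent{\it Step 6: Proof of (iii).}
Let $\sigma$ be any multiplier and let $K\subset\Omega_0$ be compact. We apply \eqref{mult} to $u_\e$ in regime (I), and to the function $\tilde u_\e$ of Lemma \ref{repair} in regime (II). In both cases,
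$$\int_K\tr(\sigma_\e^{-1}\sigma)\,dx=\frac1\tau\int_K\sigma:A_\e\,dx\leq g+o(1).$$
By Lemma \ref{lsc}, $\int_{\Omega_0}\tr(\bar\sigma^{-1}\sigma)\,dx\leq g$. The choice $\sigma=\sigma_0$ shows that $\rank\sigma_0\leq\rank\bar\sigma$ a.e., and the choice $\sigma=\bar\sigma$ shows that $\int_{\Omega_0}\rank\bar\sigma\,dx\leq g$. With strict complementarity and (ii), this gives
$$n|\Omega_0|-g\leq\int_{\Omega_0}(n-\rank\sigma_0)\,dx=\int_{\Omega_0}\rank A_{v_0}\,dx\leq\int_{\Omega_0}\rank A_{\bar u}\,dx.$$
So \eqref{center} follows from \eqref{primal}.

If $\bar u'$ is another cluster point, then $A_{\bar u}$ and $A_{\bar u'}$ have the same range a.e., by (ii). For two such matrices,
$$\tr(A_{\bar u}^{-1}A_{\bar u'})+\tr(A_{\bar u'}^{-1}A_{\bar u})\geq2\rank A_{\bar u},$$
with equality only if they coincide. Adding the inequalities \eqref{center} for $\bar u$ and $\bar u'$, we conclude that $A_{\bar u}=A_{\bar u'}$ a.e.
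\end{proof}

The following consequence lets us treat all exponents at once.

\begin{lem}\label{central}
Let $\bar u$ be a cluster point in the setting of Theorem \ref{select} (i) or (iii). Put $\mathcal D=\det A_{\bar u}$, and let $v\in\M$.
\begin{itemize}
\item[(a)] $\mathcal D>0$ a.e.\ on $\{\det A_v>0\}$.
\item[(b)] Let $E\subset\Omega_0$ be measurable. If $\mathcal D>0$ a.e.\ in $E$ and $A_v=A_{\bar u}$ a.e.\ outside $E$, then
$$\int_E\mathcal D^{\theta-1/n}(\det A_v)^{1/n}dx\leq\int_E\mathcal D^\theta dx.$$
\end{itemize}
\end{lem}

\begin{proof}
By the arithmetic-geometric mean inequality, (b) follows from
\begin{equation}\label{first}
\int_E\mathcal D^\theta\big[\tr(A_{\bar u}^{-1}A_v)-n\big]dx\leq0 .
\end{equation}
For $\theta=0$, (a) and \eqref{first} follow from Theorem \ref{select} (ii) and \eqref{center}. For $\theta>0$, consider the quotients $t^{-1}[(\det((1-t)A_{\bar u}+tA_v))^\theta-\mathcal D^\theta]$. They are integrable, they increase as $t\downarrow0$, and their integrals over $\Omega_0$ are nonpositive. Where $\mathcal D>0$, their limit is $\theta$ times the integrand in \eqref{first}. Where $\mathcal D=0$, the limit is nonnegative, and it is $+\infty$ if $\det A_v>0$. Monotone convergence gives both claims.
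\end{proof}

\begin{proof}[Proof of Corollary \ref{conv}]
Let $\mu_v$ be the Monge--Amp\`ere measure of a convex function $v$. Its absolutely continuous part is $\det A_v\,dx$; see \cite{TW}. We use the solvability of the Dirichlet problem on a ball for finite measures, the comparison principle, and the following fact from \cite[Chapter 1]{G}, valid for convex functions on a bounded open set $G$:
\begin{equation}\label{incl}
\text{if } v\leq u\text{ in }G\text{ and }v=u\text{ on }\p G,\text{ then }\p u(G)\subset\p v(G).
\end{equation}

Let $\bar u$ be a cluster point. We claim that $\mu_{\bar u}$ is absolutely continuous in $V$. If not, there are a ball $B\subset\subset V$ and $\kappa>0$ with $\mu_{\bar u}(B)>\int_B(\mathcal D+\kappa)\,dx$. Solve $\mu_v=(\mathcal D+\kappa)\,dx$ in $B$ with $v=\bar u$ on $\p B$. By \eqref{incl}, $v>\bar u$ somewhere. So for small $t>0$ the set $E=\{v-t>\bar u\}$ is nonempty and compactly contained in $B$. Replacing $\bar u$ by $v-t$ in $E$ gives an element of $\M$ whose Hessian determinant is $\mathcal D+\kappa$ a.e.\ in $E$. By Lemma \ref{central} (a), $\mathcal D>0$ a.e.\ in $E$, and then (b) is violated. This proves the claim.

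By Theorem \ref{select}, any two cluster points now have the same Monge--Amp\`ere measure in $V$. They agree outside $V$, so they coincide by the comparison principle.

For \eqref{RC}, let $G=\{\gamma>0\}\cap\Omega_0$ be connected. By strict convexity in $p$, two minimizers differ by a constant $c$ on $G$. Their energies then differ by $c\int_G\gamma\,dx$, so they agree on $\ov G$. We take $V=\Omega_0\setminus\ov G$.
\end{proof}

\section{Proof of non-convergence}\label{non_sec}

\begin{proof}[Proof of Theorem \ref{nonconv}]
The proof is the same for both choices of $\lambda$. Since $\p_zF_q=-S_2(D^2q)$ depends only on $x$, we may translate the data and add an affine function to $\varphi$ and $u_\e$. So we assume that $0\in\Omega_0$, $\varphi(0)=0$ and $D\varphi(0)=0$. Let $b=\frac12\min_{\ov\Omega\setminus\Omega_0}\varphi>0$.

\smallskip\noindent{\it Step 1: The patterns.}
Let $L_1,\dots,L_n$ be linearly independent linear forms, and set
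$$\bar L=\frac1n\sum_{i=1}^nL_i,\quad L_0=-n\bar L,\quad L_\ast=2\bar L-2,\quad N=\max_{0\leq i\leq n}L_i,\quad N'=\max_{1\leq i\leq n}L_i.$$
We scale the $L_i$ so that the simplex $Q=\{N<3\}$ satisfies $\ov Q\subset\{\varphi<b\}\subset\Omega_0$. If $h\geq0$ is convex on $\R^n$ and $t>0$ is small, then
\begin{equation}\label{lift}
\hat h:=\max\{\varphi,b+th\}\in\bar S\qquad\text{and}\qquad\hat h=b+th\ \text{ in }Q.
\end{equation}

For $0\leq i\leq n$, let $\Sigma_i=\{L_i>L_j\text{ for all }j\neq i,\ 0\le j\le n\}$. Up to a null set, $Q$ is the disjoint union of the following open convex polytopes:
\begin{itemize}
\item the inner cells $\Sigma_i\cap\{N<1\}$;
\item the outer cells $\Sigma_i\cap\{1<N<3\}\cap\{L_\ast<L_i\}$;
\item the cap $Q\cap\{L_\ast>N\}$, which lies in $\{N>2\}$.
\end{itemize}
For $0\leq t\leq s$, the convex function
$$P_{s,t}=t\max\{N,L_\ast\}+(s-t)\max\{1,N,L_\ast\}$$
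equals $s+t(L_i-1)$, $sL_i$ and $sL_\ast$ on these cells, respectively.

Let $a$ be the point where $L_1=\dots=L_n=1$. To the three vertices $0$, $a$ and $2a$ we attach the convex functions
$$\Gamma_0=N,\quad \Gamma_a=(N'-1)+(N'-1)_+-\tfrac32(\bar L-1),\quad \Gamma_{2a}=\max\{N',L_\ast\}-\tfrac32\bar L+1.$$
Each $\Gamma_z$ is positively homogeneous of degree one about $z$. It is positive away from $z$, as one checks from $N'\geq\bar L$, with equality only when $L_1=\dots=L_n$. It is affine on every cell that has $z$ as a vertex. Moreover, near $z$,
\begin{equation}\label{local}
P_{2,1}=\kappa_z\Gamma_z+\text{an affine function},\qquad\text{where }\kappa_0=\kappa_a=1,\ \kappa_{2a}=2.
\end{equation}

The \emph{holes} are the sets $H_z(\eta)=\{\Gamma_z<\eta\}$. Fix $\eta_\ast>0$ so small that, for each of the three vertices, the closure of $H_z(\eta_\ast)$ lies in $\{|N-N(z)|<1/4\}$ and in the region where \eqref{local} holds, and meets only cells with vertex $z$. We also require that any two cells with a common facet still share a relatively open piece of it outside these closures.

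Let $\mathcal P_\ast$ be the family of cells with the closure of $H_{2a}(\eta_\ast)$ removed from each. For $z\in\{0,a\}$ and $0<\eta\leq\eta_\ast$, let $\mathcal P(z,\eta)$ be obtained by also removing the closure of $H_z(\eta)$. We call these families \emph{patterns}. Their cells are still open and convex.

We claim that a convex function $v$ which is affine on each cell of a pattern satisfies
\begin{equation}\label{rigid}
v=\ell+P_{s,t}\ \text{ on the cells,}\qquad\text{with }\ell\text{ affine and }0\leq t\leq s .
\end{equation}
Indeed, let $v_i$ be the affine function that represents $v$ on the $i$th outer cell. By continuity, $v_i-v_j=s_{ij}(L_i-L_j)$. Summing over three indices and using the affine independence of the $L_i$, we see that all $s_{ij}$ have a common value $s$. So $v_i=\ell+sL_i$. On the $i$th inner cell, $v=\ell+s+t_i(L_i-1)$, and continuity between the inner cells makes all $t_i$ equal. On the cap, $v-\ell-sL_\ast$ is a multiple of both $L_\ast-L_1$ and $L_\ast-L_2$, so it vanishes. Convexity gives $0\leq t\leq s$.

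With $y=-a/n$, so that $L_0(y)=N(y)=1$, define
$$\Lambda(v)=2\big[v(y/2)-2v(y)+v(3y/2)\big].$$
For $v$ as in \eqref{rigid}, $\Lambda(v)=s-t$. We will make $\Lambda(u_{\e_j})$ oscillate.

\smallskip\noindent{\it Step 2: Shells adapted to a pattern.}
We say that $q\in C_c^\infty(\Omega_0)$ is \emph{adapted} to a pattern if $Dq=0$ outside the cells, and if
\begin{equation}\label{adapt}
I_q(v)\geq\int\alpha\,\Delta v\qquad\text{for all convex }v\text{ on }\Omega,
\end{equation}
for some Borel function $\alpha$ that vanishes outside the cells and has a positive lower bound on each compact subset of a cell. Let $F=F_q$ with such a $q$. Then $I_q(v)=0$ exactly when $v$ is affine on each cell. This is the case for the function \eqref{lift} with $h=0$. Therefore $J-m=I_q\geq0$ on all convex functions, so (I) holds when $\lambda=1$. Also, $\M$ consists of the $v\in\bar S$ that are affine on each cell, and $\sigma_0=\alpha I_n$ is a multiplier.

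We next verify strict complementarity. Let $H=H_z(\eta)$ be a hole of the pattern and let $0<\eta'<\eta$. Choose $\mu>0$ such that $\eta'+\mu|x-z|^2<\eta$ on $\ov H$, and put
\begin{equation}\label{round}
h=P_{2,1}+\kappa_z\big(\eta'+\mu|x-z|^2-\Gamma_z\big)_+\,1_H .
\end{equation}
By \eqref{local}, $h$ is convex. It is affine on each cell, and $D^2h=2\kappa_z\mu I_n$ in $H_z(\eta')$. Thus $\hat h\in\M$ has positive definite Hessian in $H_z(\eta')$. Likewise, if $B_R(x_0)\supset\ov Q$ and $h=(|x-x_0|^2-R^2)_+$, then $\hat h\in\M$ has positive definite Hessian a.e.\ outside this ball. Countably many of these sets cover the holes and $\Omega_0\setminus\ov Q$. A convex combination, with positive weights, of the corresponding functions is a minimizer $v_0$ with $A_{v_0}>0$ a.e.\ outside the cells and $A_{v_0}=0$ on them. So strict complementarity holds.

Consequently, Lemma \ref{central} applies for every $\theta\in[0,1/n)$, with perturbations \eqref{pert} allowed. Every cluster point $\bar u$ has the form \eqref{rigid}, and $\mathcal D=\det A_{\bar u}>0$ a.e.\ outside the cells.

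In a hole $H$ with vertex $z$, we have $\bar u\geq\ell+P_{s,t}$, because the right-hand side is a maximum of supporting planes of $\bar u$. Equality holds on $\p H$. By \eqref{incl}, $\int_H\mathcal D\,dx\leq|\p P_{s,t}(z)|$. For $z=a$, this subdifferential is the frustum spanned by the vectors $sDL_i$ and $tDL_i$, $1\leq i\leq n$. For $z=0$ and $z=2a$, it is a fixed simplex dilated by $t$ and by $s$, respectively. Hence
\begin{equation}\label{mass}
\int_H\mathcal D\,dx\leq\begin{cases}Ct^n&\text{if }z=0,\\ C(s^n-t^n)&\text{if }z=a,\\ Cs^n&\text{if }z=2a.\end{cases}
\end{equation}
Here and in Steps 3 and 4, the constants do not depend on $q$ or $\eta$.

\smallskip\noindent{\it Step 3: If $q$ is adapted to $\mathcal P(0,\eta)$, then $\Lambda(\bar u)=0$ for every cluster point.}
By \eqref{mass}, $t>0$. Define
$$v=\ell+s+\frac st\,(\bar u-\ell-s)\ \text{ in }\{N<1\},\qquad v=\bar u\ \text{ elsewhere}.$$
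Near $\{N=1\}$, $v$ equals $\ell+sN$. So $v$ is convex and $v\in\M$. We have $A_v=(s/t)A_{\bar u}$ in $H_0(\eta)$, and $A_v=A_{\bar u}$ a.e.\ elsewhere. Lemma \ref{central} (b) gives $s/t\leq1$. Thus $t=s$.

\smallskip\noindent{\it Step 4: There is $c_0>0$ such that, if $q$ is adapted to $\mathcal P(a,\eta)$, then $\Lambda(\bar u)\geq c_0$ for every cluster point.}
We first bound $s$ from below, using the fixed hole. Fix $v=\hat h$, where $h$ is given by \eqref{round} for $H_{2a}(\eta_\ast)$ and $\eta'=\eta_\ast/2$. This $v$ is a minimizer for every pattern. Let $H'=H_{2a}(\eta_\ast/2)$. Lemma \ref{central} (b), with $E$ the complement of the cells in $\Omega_0$, gives
$$c\int_{H'}\mathcal D^{\theta-1/n}dx\leq\int_E\mathcal D^\theta dx\leq C.$$
The last bound holds because $\int_{\Omega_0}\mathcal D\,dx\leq|\p\bar u(\Omega_0)|\leq C$. Since $\theta-1/n<0$, Jensen's inequality yields $\int_{H'}\mathcal D\,dx\geq c$. By \eqref{mass}, $s\geq c$.

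Now let $H=H_a(\eta)$ and $H''=H_a(\eta/2)$, so that $|H|=2^n|H''|$ is a fixed multiple of $\eta^n$. As $H$ has diameter at most $C\eta$, we may take $\eta'=\eta/2$ and $\mu=c/\eta$ in \eqref{round}. With this $h$, define
$$v=\ell+\frac s2\,h\ \text{ in }\{N<3/2\},\qquad v=\bar u\ \text{ elsewhere}.$$
Near $\{N=3/2\}$ both formulas give $\ell+sN$, so $v\in\M$. We have $A_v=A_{\bar u}$ a.e.\ outside $H$, and $A_v=(cs/\eta)I_n$ in $H''$. Let $\bar{\mathcal D}$ be the mean of $\mathcal D$ over $H$. Its mean over $H''$ is at most $2^n\bar{\mathcal D}$. By Lemma \ref{central} (b) and Jensen's inequality on both sides,
$$\frac{cs}\eta\,|H''|\,(2^n\bar{\mathcal D})^{\theta-1/n}\leq\frac{cs}{\eta}\int_{H''}\mathcal D^{\theta-1/n}dx\leq\int_H\mathcal D^\theta dx\leq|H|\,\bar{\mathcal D}^{\theta}.$$
Therefore $\bar{\mathcal D}\geq c(s/\eta)^n$, that is, $\int_H\mathcal D\,dx\geq cs^n$. By \eqref{mass}, $cs^n\leq s^n-t^n\leq ns^{n-1}(s-t)$. Together with $s\geq c$, this gives $s-t\geq c_0$.

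\smallskip\noindent{\it Step 5: Alternating the holes.}
Steps 3 and 4 allow the perturbations \eqref{pert}, and the solutions are precompact by \eqref{apriori}. Arguing by contradiction, we obtain the following.

\smallskip\noindent{\bf Claim.} {\it If $q$ is adapted to $\mathcal P(z,\eta)$, then there is $\e(q)>0$ with this property. Let $\e<\e(q)$, and let $\tilde q\in C_c^\infty(\Omega_0)$ satisfy $|S_2(D^2\tilde q)-S_2(D^2q)|\leq\e^2$. Then every solution of \eqref{S} with $F=F_{\tilde q}$ satisfies $\Lambda(u_\e)<c_0/3$ if $z=0$, and $\Lambda(u_\e)>2c_0/3$ if $z=a$.}
\smallskip

Let $z_k=0$ for odd $k$ and $z_k=a$ for even $k$. Starting from $p_0=0$ and $d_1=1$, we construct smooth functions $p_k$, compactly supported in the union of the cells of $\mathcal P_\ast$, and positive numbers $d_{k+1}\leq d_k/2$.

Suppose that $p_{k-1}$ and $d_k$ are given. The point $z_k$ lies in no cell. So we can choose $\eta_k\leq\eta_\ast/k$ such that the closure of $H_{z_k}(\eta_k)$ misses the support of $p_{k-1}$. In each cell of $\mathcal P(z_k,\eta_k)$, we apply Lemma \ref{ridge} successively to compact sets whose interiors exhaust the cell. We take each compact set so large that it contains the supports of the earlier ridges in that cell, and the part of the support of $p_{k-1}$ that lies in that cell. After multiplying by small positive constants, we obtain ridges $q_{k,1},q_{k,2},\dots$ whose supports are disjoint from each other and from that of $p_{k-1}$, and which satisfy
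$$\sum_i\|q_{k,i}\|_{C^{k+2}}\leq d_k.$$
Let $q_k=p_{k-1}+\sum_iq_{k,i}$. Since the supports are disjoint, $I_{q_k}=I_{p_{k-1}}+\sum_iI_{q_{k,i}}$. So $q_k$ is adapted to $\mathcal P(z_k,\eta_k)$; the small constants can also be chosen so that the series converges in $C^\infty$. Choose an index $j_k\geq k$ with $\e_{j_k}<\e(q_k)$. Then choose $d_{k+1}\leq d_k/2$ so small that
\begin{equation}\label{close}
\|\tilde q-q_k\|_{C^2}\leq3d_{k+1}\quad\text{implies}\quad|S_2(D^2\tilde q)-S_2(D^2q_k)|\leq\e_{j_k}^2 .
\end{equation}
Finally, let $p_k$ be $p_{k-1}$ plus a finite partial sum of the $q_{k,i}$, with $\|p_k-q_k\|_{C^2}\leq d_{k+1}$. We take the sum so long that the associated compact sets contain all points of the cells of $\mathcal P(z_k,\eta_k)$ at distance at least $1/k$ from the boundaries of these cells.

Since $\|p_k-p_{k-1}\|_{C^{k+2}}\leq d_k$, the $p_k$ converge in $C^\infty$ to a function $q$ supported in $\ov Q\subset\Omega_0$. For each $k$,
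$$\|q-q_k\|_{C^2}\leq\|p_k-q_k\|_{C^2}+\sum_{i>k}d_i\leq3d_{k+1}.$$
By \eqref{close} and the Claim, any solutions of \eqref{S} with $F=F_q$ satisfy
$$\Lambda(u_{\e_{j_k}})<\frac{c_0}3\quad\text{for odd }k,\qquad\Lambda(u_{\e_{j_k}})>\frac{2c_0}3\quad\text{for even }k.$$
Hence $u_{\e_j}$ fails to converge at one of the points $y/2$, $y$, $3y/2$. This proves the theorem.

The last condition on $p_k$ ensures that $q$ is adapted to $\mathcal P_\ast$. By Step 2, $F_q$ therefore satisfies (I) and strict complementarity, as stated in the introduction.
\end{proof}

\end{document}
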